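\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Corollary \ref{Cmain}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title[The genus of a simple group in characteristic $p$]
{The Genus of a Simple Group Can Increase in Characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a finite simple group that is a monodromy composition factor of a genus $g$ cover of curves in characteristic $0$ must also occur in genus at most $g$ in characteristic $p$. We show that the answer is no for every prime $p \ne 5$. For the corresponding question about simple groups acting on curves, the answer is no for every $p$. The counterexamples are groups $PSL_2(\ell^p)$, with $\ell$ a prime in a suitable arithmetic progression.
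\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $S$ be a nonabelian finite simple group, and let $p$ be zero or a prime. There are two standard measures of how complicated a curve in characteristic $p$ must be in order to involve $S$. The first, $\gamma_p(S)$, is the least genus of a curve on which $S$ acts faithfully. The second, $\mu_p(S)$, is the least genus of a curve $X$ admitting a separable map $X \to \PP^1$ whose monodromy group has $S$ as a composition factor. In characteristic $0$, Riemann's existence theorem turns the computation of either number into a problem about generators of finite groups. The number $\gamma_0(S)$ is the strong symmetric genus, studied for $PSL_2(q)$ by Glover and Sjerve (\cite{GS}). The number $\mu_0(S)$ is the subject of the Guralnick--Thompson conjecture (\cite{GT}), whose proof was completed by Frohardt and Magaard (\cite{FM}): it tends to infinity as $S$ ranges over the non-alternating simple groups.

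In characteristic $p$ no such translation is available, but the familiar phenomena suggest that these numbers can only go down. A cover in characteristic $0$ whose monodromy group has order prime to $p$ has a counterpart in characteristic $p$ with the same group and genus (\cite[XIII]{SGA1}). When $p$ does divide the order, wild ramification supplies many new covers of small genus (see, e.g., \cite{Ab}). For instance, all the groups $PSL_n(p^a)$ are composition factors in genus $0$. One is thus led to expect that
\begin{equation}\label{Equestion}
\mu_p(S) \le \mu_0(S)
\end{equation}
for all $S$ and $p$. In other words, each simple group occurring in genus at most $g$ in characteristic $0$ should do so in every characteristic. As far as we know, this question originates in Guralnick's study of $\mu_p$ (\cite[\S1]{Gu}). That paper shows that many simple groups do not occur in a given genus in characteristic $p$. To contradict (\ref{Equestion}), however, one needs a lower bound in characteristic $p$ that exceeds the true value in characteristic $0$, and we know of no earlier bound of this kind.

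In this paper, we prove such bounds for certain groups $PSL_2(\ell^p)$, where $\ell \ne p$ is prime. They show that (\ref{Equestion}) is false, as is its analog for $\gamma_p$.

\begin{mainresult}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] There are infinitely many simple groups $S$ with $\gamma_p(S) > \gamma_0(S)$.
\item[(ii)] If $p \ne 5$, there are infinitely many simple groups $S$ with $\mu_p(S) > \mu_0(S)$. More precisely, put $r_2 = 2$, $r_3 = 3/2$, and $r_p = p^2/(p^2-6)$ for $p \ge 7$. For each $r < r_p$, there are infinitely many simple groups $S$ with $\mu_p(S) > r\mu_0(S)$.
\end{enumerate}
\end{mainresult}

We do not decide whether (\ref{Equestion}) holds in characteristic $5$ (see Remark \ref{Rfive}).

Here is the mechanism when $p \ge 7$. We choose $\ell$ so that $p^2$ is the only small order of an element of $PSL_2(\ell^p)$ that is not already defined over $\FF_\ell$. In characteristic $0$, such an element gives a three-point cover of type $(2,3,p^2)$ (\S\ref{Szero}). In characteristic $p$, a cover of equally small genus is forced to be rigid, so its inertia groups must detect the field $\FF_{\ell^p}$. But an element of order $p^2$ in an inertia group forces a conductor of at least $p/2$, which makes the genus too large (\S\ref{Sgalois}). The same conductor estimate is used by Obus in \cite[proof of Theorem 3.4]{Ob} to determine the inertia groups of a $PSL_2(\ell)$-cover of the affine line. The rigidity step is a form of an argument of Scott (\cite{Sc}) and Katz (\cite[Chapter 5]{Ka:rl}). In \S\ref{Sgeneral}, we pass from Galois covers to arbitrary ones.

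\section{Preliminaries}\label{Sprelims}

Notation: Curves are smooth, projective, and connected over an algebraically closed field $k$, and covers are finite and separable. If a finite group $G$ acts faithfully on a curve $Z$, we write
$$\alpha(G,Z) = \frac{2g(Z)-2}{|G|}.$$
Thus $\alpha(H,Z) = [G:H]\,\alpha(G,Z)$ for a subgroup $H$. The Hurwitz formula gives
\begin{equation}\label{Equotient}
2g(Z/H) - 2 \le [G:H]\,\alpha(G,Z).
\end{equation}
In particular, $\alpha(G/H, Z/H) \le \alpha(G,Z)$ if $H$ is normal.

\subsection{Ramification and conductors}\label{Sram}

Our reference is \cite[IV, VI]{Se}. Suppose $k$ has characteristic $p > 0$, and let $Z \to Y$ be a $G$-Galois cover. For $y \in Y$, let $I_y$ be the inertia group of a point above $y$. It has the form $P \rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. Let $I_y^u$ be its filtration in the upper numbering, where $I_y^u = I_y$ for $-1 \le u \le 0$. This filtration is compatible with quotients of $G$. Put
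$$\delta_y = \int_{-1}^{\infty} \Bigl(1 - \frac{1}{|I_y^u|}\Bigr)\,du.$$
Then $|I_y|\delta_y$ is the exponent of the different, and
\begin{equation}\label{Ehurwitz}
\alpha(G,Z) = 2g(Y) - 2 + \sum_y \delta_y.
\end{equation}
We have $\delta_y \ge 1/2$ at a branch point, and $\delta_y \ge 1$ at a wild one. Consequently,
\begin{equation}\label{Epositivebase}
\alpha(G,Z) \ge 1/2 \quad \text{if } g(Y) \ge 1 \text{ and } g(Z) \ge 2.
\end{equation}

\begin{lemma}\label{Ljumps}
Let $I = P \rtimes C$ be an inertia group.
\begin{enumerate}
\item[(i)] Every positive upper jump of $I$ is at least $1/|C|$. If $P$ lies in an abelian subgroup of index $m$ in $I$, then the upper jumps lie in $\frac1m\ZZ$.
\item[(ii)] If $P$ is cyclic of order $p^r$, then its upper jumps $0 < u_1 < \cdots < u_r$ in $I$ satisfy $u_{i+1} \ge pu_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a subgroup of index $m$ containing $P$ multiplies the positive upper jumps by $m$. So (i) follows from the integrality of the lower jumps and the Hasse--Arf theorem. For (ii), see \cite[Theorem 1.1]{OP}.
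\end{proof}

Let $W$ be a representation of $G$ over $\CC$, or over a finite field of characteristic different from $p$. Its \emph{Artin conductor} at $y$ is the integer
$$a_y(W) = \int_{-1}^{\infty} \codim W^{I_y^u}\,du.$$
We set
$$h(Y,W) = (2g(Y)-2)\dim W + \sum_y a_y(W).$$
By the Grothendieck--Ogg--Shafarevich formula (\cite{Ra}), $-h(Y,W)$ is the Euler characteristic of the sheaf on $Y$ attached to $W$. Therefore
\begin{equation}\label{Eweil}
h(Y,W) \ge 0 \quad \text{if $W$ is irreducible and nontrivial.}
\end{equation}
For complex representations this is due to Weil (\cite[VI, \S4]{Se}). If $W$ is a complex representation of a subgroup $K$, the induction formula for conductors gives
\begin{equation}\label{Einduction}
h(Y, \Ind_K^G W) = h(Z/K, W).
\end{equation}
In particular, $h(Y, \CC[G/K]) = 2g(Z/K) - 2$.

\subsection{The groups}\label{Sgroups}

The following notation is kept for the rest of the paper. Fix a prime $p$, and let
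$$d = 8 \ \text{ if } p = 2, \qquad d = 27 \ \text{ if } p = 3, \qquad d = p^2 \ \text{ if } p \ge 5.$$
Fix an integer $M \ge 3d$, and let $\ell$ be a prime such that
\begin{equation}\label{Econgruences}
\begin{aligned}
\ell &\equiv 1 + d/p \pmod{d}, \\
\ell &\equiv 1 \pmod{2m} \quad \text{for all $1 \le m \le M$ with $p \nmid m$.}
\end{aligned}
\end{equation}
Dirichlet's theorem provides infinitely many such $\ell$. Put
$$q = \ell^p, \qquad S = PSL_2(q).$$
Note that $d \mid q-1$, that $\ell \not\equiv \pm 1 \pmod d$, and that $\FF_\ell$ is the only proper subfield of $\FF_q$. The group $\Aut(S) = P\Gamma L_2(q)$ contains $PGL_2(q)$ with index $p$.

We will use Dickson's classification (\cite[II, \S8]{Hu}). A subgroup of $PGL_2(q)$ of order prime to $\ell$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$, where we count $(\ZZ/2)^2$ as dihedral. Any other subgroup fixes a point of $\PP^1(\FF_q)$, is conjugate to $PSL_2(\ell)$ or $PGL_2(\ell)$, or contains $S$. The same classification in characteristic $p$ shows that $S$ does not act faithfully on $\PP^1_k$. Since the automorphism group of a genus $1$ curve is solvable, in characteristic $p$ we have
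\begin{equation}\label{Epositive}
\alpha(G,Z) > 0 \quad \text{whenever } S \subseteq G.
\end{equation}

\begin{lemma}\label{Linertia}
A noncyclic subgroup $I$ of $PGL_2(q)$ that is an inertia group in characteristic $p$ is dihedral of order $2p^r$ for some $r \ge 1$, or else $p = 2$ and $I \cong A_4$.
\end{lemma}

\begin{proof}
Write $I = P \rtimes C$, where $P \ne 1$. Suppose $\ell$ divides $|I|$. As $I$ is solvable, it fixes a point, and so has a nontrivial normal unipotent subgroup. This subgroup commutes with $P$, which is impossible. So $\ell \nmid |I|$, and we need only pick out the groups in Dickson's list having a normal $p$-Sylow subgroup with cyclic quotient.
\end{proof}

\section{Covers in characteristic zero}\label{Szero}

The first lemma is a special case of the results of Macbeath (\cite{Ma}).

\begin{lemma}\label{Ltriangle}
There is a group $G$ with $S \subseteq G \subseteq PGL_2(q)$ that is generated by elements of orders $2$, $3$, and $d$ with product $1$. If $p$ is odd, then $G = S$.
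\end{lemma}

\begin{proof}
Let $\zeta \in \FF_q^\times$ have order $d$, put $a = 1/(1-\zeta)$, and let $G$ be generated by the images of
$$\sigma = \begin{pmatrix} \zeta & 0 \\ 0 & 1 \end{pmatrix}, \qquad
\tau = \begin{pmatrix} a & a(1-a)-1 \\ 1 & 1-a \end{pmatrix}.$$
We have $\tr\tau = \det\tau = 1$ and $\tr(\sigma\tau) = 0$. So $\sigma$, $\tau$, and $\sigma\tau$ have orders $d$, $3$, and $2$ in $PGL_2(q)$. Since $\zeta^2 - \zeta + 1 \ne 0$, both off-diagonal entries of $\tau$ are nonzero. Hence $G$ fixes no point of $\PP^1(\overline{\FF}_q)$, and it is neither cyclic nor dihedral. None of $A_4$, $S_4$, $A_5$, and $PGL_2(\ell)$ has an element of order $d$, so $G \supseteq S$. If $p$ is odd, then $\sigma$ and $\tau$ have odd order, and therefore lie in $S$.
\end{proof}

When $p = 3$, we also need a cover involving a field automorphism.

\begin{lemma}\label{Lsemilinear}
If $p = 3$, there is a finite group with $S$ as a normal subgroup that is generated by elements of orders $2$, $3$, and $9$ with product $1$.
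\end{lemma}

\begin{proof}
Consider the polynomials $T^3 - 3 + c(T-2)$, for $c \in \FF_\ell$. None vanishes at $2$, and each other element of $\FF_\ell$ is a root of exactly one of them. So one of them is irreducible. Let $t_i = t^{\ell^i} \in \FF_q$ be its roots, for $i \in \ZZ/3$. Then
$$t_0^2 + t_1^2 + t_2^2 + t_0t_1t_2 = -2c + (2c+3) = 3.$$
Give $\FF_q^3$ the symmetric bilinear form with $(e_i,e_i) = 2$ and $(e_i,e_{i+1}) = -t_i$. Its determinant is $8 - 2\cdot 3 \ne 0$. So its special orthogonal group is $PGL_2(q)$, acting by the adjoint representation. This group contains the involutions
$$x_i(v) = -v + (v,e_i)e_i.$$
A direct computation gives
$$\tr(x_0x_1) = t^2 - 1, \qquad \tr(x_0x_1x_2) = 3 - t_0^2 - t_1^2 - t_2^2 - t_0t_1t_2 = 0.$$
The second equation shows that $x_0x_1x_2$ has order $3$.

A subspace stable under $x_i$ either contains $e_i$ or is orthogonal to it. It follows that $H = \langle x_0,x_1,x_2\rangle$ is absolutely irreducible on $\FF_q^3$. So $H$ is not cyclic or dihedral, and fixes no point of $\PP^1$. Also, $t^2-1 \notin \FF_{\ell^2}$, which rules out $A_4$, $S_4$, $A_5$, and the subfield subgroups. Thus $H \supseteq S$.

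The semilinear map $\tau(\sum c_ie_i) = \sum c_i^\ell e_{i+1}$ has order $3$ and conjugates $x_i$ to $x_{i+1}$. So $(x_0\tau)^3 = x_0x_1x_2$, and $x_0\tau$ has order $9$. The group $\langle x_0,\tau\rangle$ is as required.
\end{proof}

\begin{prop}\label{Pzero}
We have $2\gamma_0(S) - 2 \le |S|/12$ if $p = 2$, and $2\gamma_0(S) - 2 \le (\frac16 - \frac1d)|S|$ if $p$ is odd. Furthermore, $2\mu_0(S) - 2 \le c_0(q+1)$, where
$$c_0 = \tfrac{1}{24} \ \text{ if } p=2, \qquad c_0 = \tfrac{1}{18} \ \text{ if } p=3, \qquad c_0 = \tfrac16 - \tfrac{1}{p^2} \ \text{ if } p \ge 5.$$
\end{prop}

\begin{proof}
By Riemann's existence theorem, Lemmas \ref{Ltriangle} and \ref{Lsemilinear} yield three-point $G$-covers $Z \to \PP^1_\CC$ with $\alpha(G,Z) = \frac16 - \frac1d$ and $\alpha(G,Z) = \frac1{18}$, respectively. Restricting the first action to $S$ gives the bound on $\gamma_0(S)$. In either case $G$ permutes the $q+1$ Sylow $\ell$-subgroups of $S$, with $S$ acting faithfully and transitively. If $H$ is a point stabilizer, then $S$ is a composition factor of the monodromy group of $Z/H \to \PP^1$. Now apply (\ref{Equotient}).
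\end{proof}

\section{Galois covers in characteristic $p$}\label{Sgalois}

From now on, $k$ has characteristic $p$.

\subsection{Subgroups of $PGL_2(q)$}\label{Spgl}

In this subsection, $S \subseteq G \subseteq PGL_2(q)$ and $Z \to \PP^1$ is a $G$-cover. We write $\alpha$ for $\alpha(G,Z)$. Let $\Ad$ be the representation of $G$ on the $2\times 2$ matrices of trace zero over $\FF_q$, and put
$$A = \sum_y a_y(\Ad) \in \ZZ.$$

\begin{lemma}\label{Lrigid}
We have $A \ge 6$. If every element of every inertia group has order dividing $(\ell-1)/2$, then $A \ge 8$.
\end{lemma}

\begin{proof}
The first assertion is (\ref{Eweil}) for $\Ad$. For the second, let $V$ be the standard representation of $GL_2(q)$, and let $V'$ be its twist by the automorphism $x \mapsto x^\ell$ of $\FF_q$. Scalars act trivially on
$$W = V \otimes V' \otimes (\det V)^{-(\ell+1)/2},$$
so $W$ is a representation of $G$. As $q \ne \ell$, it is irreducible by Steinberg's tensor product theorem.

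Take a semisimple element whose eigenvalues on $V$ have ratio $\xi$. Its eigenvalues on $W$ are $\xi^{\pm(\ell+1)/2}$ and $\xi^{\pm(\ell-1)/2}$. If $\xi^{(\ell-1)/2} = 1$, these are $\xi, \xi^{-1}, 1, 1$, which are also its eigenvalues on $\mathbf 1 \oplus \Ad$. Under our hypothesis the inertia groups have order prime to $\ell$, so $W$ and $\mathbf 1 \oplus \Ad$ have isomorphic restrictions to each of them. Hence $A - 8 = h(\PP^1,W) \ge 0$.
\end{proof}

Next we compare $A$ with $\alpha$. Put $e_y = \delta_y - \frac14a_y(\Ad)$, so that
\begin{equation}\label{Eexcess}
\alpha = \frac{A-8}{4} + \sum_y e_y.
\end{equation}
For a nontrivial subgroup $J$ of an inertia group, $\Ad^J$ has codimension $2$ if $J$ is cyclic, and codimension $3$ otherwise (Lemma \ref{Linertia}). Therefore $e_y = \int_{-1}^\infty \epsilon(I_y^u)\,du$, where $\epsilon(1) = 0$ and
$$\epsilon(J) = \begin{cases} \frac12 - \frac{1}{|J|} & \text{if $J \ne 1$ is cyclic,} \\[2pt] \frac14 - \frac1{|J|} & \text{if $J$ is not cyclic.}\end{cases}$$
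Note that $\epsilon(J) \ge 0$ in all cases.

\begin{lemma}\label{Lexcess}
For each $y$, either $e_y = 0$ or $e_y \ge 1/6$.
\end{lemma}

\begin{proof}
Write $I = I_y$. If $I$ is trivial, $\ZZ/2$, or $(\ZZ/2)^2$, then $\epsilon$ vanishes on all of its subgroups, and $e_y = 0$. If $I$ is cyclic of order at least $3$, or noncyclic of order at least $12$, then $e_y \ge \epsilon(I) \ge 1/6$.

This leaves the dihedral groups of orders $6$, $8$, and $10$, to which we apply Lemma \ref{Ljumps}(i). If $|I| = 8$, then $p = 2$ and $I^u = I$ for $u \le 1$, so $e_y \ge 1/4$. Otherwise $|I| = 2p$ with $p \in \{3,5\}$, and $I^u \cong \ZZ/p$ for $0 < u \le 1/2$. Then $e_y \ge \frac1{12} + \frac12\cdot\frac16 = \frac16$.
\end{proof}

Let $b$ be the least power of $p$ not dividing $(\ell-1)/2$. By (\ref{Econgruences}), $b = 4$ if $p = 2$, and $b = d$ otherwise.

\begin{lemma}\label{Lwild}
If some inertia group contains an element of order $b$, then $\alpha \ge 1/6$.
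\end{lemma}

\begin{proof}
Let $I = I_y = P \rtimes C$ be such a group, and let $u$ be its largest upper jump. Suppose first that $p$ is odd. Then $P$ is cyclic and $I$ is cyclic or dihedral, so Lemma \ref{Ljumps} gives $u \ge d/(2p)$. Thus $\delta_y \ge (1+u)(1-1/p) \ge 14/5$, and $\alpha \ge 4/5$.

Now let $p = 2$. We claim that $\delta_y = 2$ or $\delta_y \ge 13/6$. This suffices, because if $\delta_y = 2$, then (\ref{Epositive}) forces a second branch point, and $\alpha \ge 1/2$.

Suppose $I$ is cyclic, so that its upper jumps are integers. If $u \ge 3$, then $\delta_y \ge 2\cdot\frac34 + 2\cdot\frac12 = \frac52$. Otherwise $|P| = 4$ and the positive jumps are $1$ and $2$, by Lemma \ref{Ljumps}(ii). Then $\delta_y = \frac94 - \frac1{|I|}$, where $|I| = 4$ or $|I| \ge 12$.

If $I$ is not cyclic, it is a dihedral $2$-group of order $2n$, with $n \ge 4$. Let $R$ be its cyclic subgroup of order $n$. By Lemma \ref{Ljumps}(ii) applied to $R$, the first two lower jumps of $R$ are at least $1$ and $3$, and the third (if $n \ge 8$) is at least $11$. So each element of $I \setminus R^2$ contributes at least $2$ to the exponent $2n\delta_y$ of the different. Each element of $R^2 \setminus R^4$ contributes at least $4$, and each nontrivial element of $R^4$ contributes at least $12$. If $n \ge 8$, the total is at least $7n - 12 \ge 5n$, so $\delta_y \ge 5/2$. If $n = 4$, the total is at least $16$. It is also even, being the order of vanishing of a derivative in characteristic $2$. So $\delta_y = 2$ or $\delta_y \ge 9/4$.
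\end{proof}

\begin{theorem}\label{Tpgl}
Suppose $S \subseteq G \subseteq PGL_2(q)$, and $G$ acts faithfully on a curve $Z$ in characteristic $p$. Then $\alpha(G,Z) \ge \frac16 - \frac1M$.
\end{theorem}

\begin{proof}
By (\ref{Epositivebase}) and (\ref{Epositive}), we may assume $Z/G = \PP^1$. By Lemma \ref{Lwild}, we may assume that no inertia group has an element of order $b$.

Suppose that all elements of inertia groups have order dividing $(\ell-1)/2$. Then $A \ge 8$ by Lemma \ref{Lrigid}. If some $e_y$ is nonzero, then (\ref{Eexcess}) and Lemma \ref{Lexcess} give $\alpha \ge 1/6$. If not, then $\alpha$ is a positive element of $\frac14\ZZ$.

Suppose instead that some inertia group $I = I_{y_0} = P \rtimes C$ has an element of order not dividing $(\ell-1)/2$. The $p$-part of this order does divide $(\ell-1)/2$, so its prime-to-$p$ part exceeds $M$, by (\ref{Econgruences}). Then $|I| > M$, and $I$ is cyclic by Lemma \ref{Linertia}. Write
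$$e_{y_0} = \frac12 - \frac1{|I|} + e', \qquad e' = \int_0^\infty \epsilon(I^u)\,du.$$
If $|P| \le 2$, then $e' = 0$. Otherwise $e' \ge 1/6$, because the jumps of $I$ are integers. So $E = e' + \sum_{y \ne y_0} e_y$ is either $0$ or at least $1/6$, and (\ref{Eexcess}) reads
$$\alpha + \frac{1}{|I|} = \frac{A-6}{4} + E.$$
Recall that $A \ge 6$. If $E \ne 0$, the right side is at least $1/6$. If $E = 0$, it is a positive element of $\frac14\ZZ$. In both cases $\alpha \ge \frac16 - \frac1M$.
\end{proof}

\subsection{Field automorphisms}\label{Sfield}

For $p \ne 5$, define
\begin{equation}\label{Ec}
c = \tfrac1{12} - \tfrac1{2M} \ \text{ if } p=2, \qquad c = \tfrac1{12} \ \text{ if } p=3, \qquad c = \tfrac16 - \tfrac1M \ \text{ if } p \ge 7.
\end{equation}
Since $M \ge 3d$, we have $\frac1{16} \le c \le \frac16 - \frac1M$ and $c > c_0$.

\begin{theorem}\label{Talmostsimple}
Suppose $p \ne 5$ and $S \subseteq G \subseteq \Aut(S)$. If $G$ acts faithfully on a curve $Z$ in characteristic $p$, then $\alpha(G,Z) \ge c$.
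\end{theorem}

\begin{proof}
Let $G_0 = G \cap PGL_2(q)$. By Theorem \ref{Tpgl}, we may assume $[G:G_0] = p$. Put $\alpha_0 = \alpha(G_0,Z) = p\,\alpha(G,Z)$. If $p = 2$, we are done by Theorem \ref{Tpgl} for $G_0$. It remains to prove that $\alpha_0 \ge 1/4$ if $p = 3$, and that $\alpha_0 \ge p/6$ if $p \ge 7$.

By (\ref{Epositivebase}), we may assume $Z/G = \PP^1$. Then $Y_0 = Z/G_0$ is a $\ZZ/p$-cover of $\PP^1$, so its genus is a multiple of $(p-1)/2$. If this genus is positive, then $\alpha_0 \ge \max(1/2,\, p-3)$, which is enough. So assume $Y_0 = \PP^1$, with $G/G_0$ acting by translations. The cover $Y_0 \to Z/G$ is then ramified only at $\infty$, with upper jump $1$. Below, $\delta_y$ refers to the cover $Z \to Y_0$. It is constant on the orbits of $G/G_0$.

Suppose $Z \to Y_0$ has a branch point other than $\infty$, and hence an orbit of $p$ of them. If $p \ge 7$, then $\alpha_0 \ge p/2 - 2 \ge p/6$. If $p = 3$, each nonzero $\delta_y$ is either $1/2$ or at least $3/4$. Three of them are equal, and the sum of all of them exceeds $2$ by (\ref{Epositive}). So this sum is at least $9/4$, and $\alpha_0 \ge 1/4$.

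Now suppose $\infty$ is the only branch point. Let $I = P \rtimes C \subseteq G$ be the inertia group of a point of $Z$ above $\infty$, and let $I_0 = I \cap G_0 = P_0 \rtimes C$. Then $[P:P_0] = p$. Let $u$ be the largest upper jump of $I_0$. Since $\delta_\infty > 2$, we have $P_0 \ne 1$ and $u > 1$. We claim that
$$u \ge \max(p/2,\ 5/2).$$
Granting this, $\alpha_0 \ge (1+u)(1-1/p) - 2$. This is at least $1/3$ when $p = 3$, and at least $(p-3)/2 - 1/p \ge p/6$ when $p \ge 7$.

To prove the claim, suppose first that $|P_0| = p$. Then $P$ is abelian. As $I_0$ is cyclic or dihedral, the group $C^2$ of squares in $C$ centralizes $P_0$. It also acts trivially on $P/P_0$, and so centralizes $P$ by coprimality. By Lemma \ref{Ljumps}(i), the upper jumps of $I$ lie in $\frac12\ZZ$. One of them is the image of $u$ under the Herbrand function of $Y_0 \to Z/G$ at $\infty$, namely $1 + (u-1)/p$. This exceeds $1$, so it is at least $3/2$, and $u \ge 1 + p/2$.

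If $|P_0| \ge p^2$, then Lemma \ref{Ljumps} gives $u \ge |P_0|/(2p)$, and even $u \ge |P_0|/p$ if $I_0$ is cyclic. This proves the claim unless $p = 3$ and $I_0$ is dihedral of order $18$. In that case every element of $I_0$ has order dividing $(\ell-1)/2$. Lemma \ref{Lrigid} then gives $3 + 2u = a_\infty(\Ad) \ge 8$, so $u \ge 5/2$.
\end{proof}

\section{Arbitrary covers}\label{Sgeneral}

Reductions to almost simple groups go back to \cite{GT} in characteristic $0$ and to \cite{Gu} in characteristic $p$. We need one that preserves the leading constant, and we give a direct argument in the same spirit. It uses two consequences of the classification of finite simple groups. The first is that the outer automorphism group of a finite simple group is solvable. The second is part of Hering's theorem (see \cite[Appendix 1]{Li}): if a subgroup of $GL_n(2)$ is transitive on nonzero vectors, then its nonabelian composition factors are among $PSL_a(2^f)$, $Sp_{2a}(2^f)'$, $G_2(2^f)'$, and $A_7$.

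Put $\eta = 3q^{-1/4}$.

\begin{lemma}\label{Lcharacter}
Suppose $p \ne 5$ and $q \ge 10^{12}$. Let $Z \to Y$ be a $K$-Galois cover, and let $T$ be a normal subgroup of $K$ that is a product of $j$ copies of $S$, with $j \in \{1,2\}$. Let $W$ be a complex representation of $K$ in which no factor of $T$ has a nonzero fixed vector. Then
$$h(Y,W) \ge (c/j - 5\eta)\dim W.$$
\end{lemma}

\begin{proof}
We first show that $|\tr(x|W)| \le \eta\dim W$ if $x \in K$ does not centralize $T$. If $x$ interchanges two factors of $T$, let $L = T$. Otherwise, let $L$ be a factor on which $x$ acts nontrivially. Only the $L$-isotypic components $\theta \otimes U$ of $W$ that are stable under $x$ contribute to the trace. On such a component, $x$ acts as a tensor product $B \otimes B'$ of unitary operators. Schur orthogonality gives $\sum_{s \in L} |\tr(\theta(s)B)|^2 = |L|$. The $L$-conjugates of $x$ account for $[L:C_L(x)]$ terms equal to $|\tr B|^2$. So the trace of $x$ on the component has absolute value at most $|C_L(x)|^{1/2}/\dim\theta$ times its dimension.

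If $L \cong S$, then $\dim\theta \ge (q-1)/2$ and $|C_L(x)| \le q^{3/2}$. Indeed, an automorphism of $S$ of prime order either lies in $PGL_2(q)$, and has a centralizer of order at most $2(q+1)$, or is conjugate to a field automorphism, and fixes at most $|PGL_2(\ell)|$ elements. If $L \cong S \times S$, then $\dim\theta \ge (q-1)^2/4$ and $|C_L(x)| \le |S| \le q^3$. In both cases the ratio is at most $\eta$.

Let a bar denote the image in $\overline K = K/C_K(T)$. Averaging traces over a subgroup $J \subseteq K$ gives $\dim W^J \le (1/|\overline J| + \eta)\dim W$. Hence
$$\codim W^J \ge (1-2\eta)\bigl(1 - 1/|\overline J|\bigr)\dim W,$$
an inequality that is trivial when $\overline J = 1$. Apply this to the groups $I_y^u$, and write $\overline\alpha = \alpha(\overline K, Z/C_K(T))$. By (\ref{Ehurwitz}),
$$\frac{h(Y,W)}{\dim W} \ge (1-2\eta)\,\overline\alpha + 2\eta\,(2g(Y)-2) \ge (1-2\eta)\,\overline\alpha - 4\eta.$$
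A subgroup of index at most $j$ in $\overline K$ has a quotient lying between $S$ and $\Aut(S)$. So $\overline\alpha \ge c/j$ by Theorem \ref{Talmostsimple} and (\ref{Equotient}), and the lemma follows.
\end{proof}

\begin{theorem}\label{Tgeneral}
Suppose $p \ne 5$ and $q \ge 10^{12}$. Let $X \to Y$ be a cover of curves in characteristic $p$ whose monodromy group has $S$ as a composition factor. Then
$$2g(X) \ge cq - 15q^{3/4},$$
where $c$ is given by (\ref{Ec}).
\end{theorem}

\begin{proof}
Put $g = \max(g(X),1)$. Since $cq - 15q^{3/4} > 2$, it suffices to prove the bound for $2g$. Among all covers having source of genus at most $g$ and having $S$ as a monodromy composition factor, choose one whose monodromy group $G$ has least order, and then one of least degree. Rename it $X \to Y$. Let $Z \to Y$ be its Galois closure, and let $\Omega = G/H$, where $X = Z/H$.

Each composition factor of the monodromy group of a composite of two covers occurs for one of the two. Their monodromy groups are subquotients of that of the composite. So minimality implies that $G$ is primitive on $\Omega$.

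Let $W' \subseteq \CC[\Omega]$ be a subrepresentation with no nonzero invariants. Its complement contains the trivial representation once, so (\ref{Eweil}) and (\ref{Einduction}) give
\begin{equation}\label{Esub}
h(Y,W') \le 2g.
\end{equation}
Call a subgroup $K \subseteq G$ \emph{reducing} if $G$ does not act faithfully on $G/K$, but the resulting permutation group still has $S$ as a composition factor. For such $K$, minimality gives $g(Z/K) \ge g+1$. Hence
\begin{equation}\label{Ereducing}
h(Y,\Ind_K^G W) = h(Z/K,W) \ge 2g\dim W
\end{equation}
for every complex representation $W$ of $K$. Let $N$ be a minimal normal subgroup of $G$. It is transitive on $\Omega$.

Suppose $N$ is an elementary abelian $r$-group. Then $\CC[\Omega]$ is the regular representation of $N$, and $G/N$ acts faithfully and irreducibly on the character group $\widehat N$. Take a subgroup $\Lambda \subseteq \widehat N$ of order $r$, with stabilizer $K \subseteq G$. The conjugates of $\Lambda$ span $\widehat N$, so the subgroup of $G/N$ stabilizing all of them is abelian. Thus $K$ is reducing. The nontrivial characters in $\Lambda$ span a representation $W$ of $K$ of dimension $r-1$, and $\Ind_K^G W \subseteq \CC[\Omega]$. Distinct orbits of subgroups $\Lambda$ give independent subrepresentations. So (\ref{Esub}) and (\ref{Ereducing}) show that $r = 2$ and that there is only one orbit. This contradicts Hering's theorem, as $S$ is a composition factor of $G/N$.

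Therefore $N = T_1 \times \cdots \times T_n$, where the $T_i$ are nonabelian simple groups permuted transitively by $G$. Define the \emph{support} of an irreducible representation of $N$ to be the set of $i$ for which $T_i$ acts nontrivially. A subgroup of $N$ that projects onto every product of at most two factors is all of $N$. Since $H \cap N \ne N$, it follows that $\CC[\Omega] = \CC[N/(H\cap N)]$ has an $N$-constituent whose support $J$ has one or two elements. Let $W \subseteq \CC[\Omega]$ be the sum of all constituents with support $J$, and let $K \subseteq G$ be the stabilizer of $J$. Then $\Ind_K^G W$ is a subrepresentation of $\CC[\Omega]$ without invariants, so
\begin{equation}\label{Efinal}
h(Z/K,W) \le 2g.
\end{equation}

As $\dim W \ge 2$, (\ref{Ereducing}) shows that $K$ is not reducing. But $N$ acts trivially on $G/K$, so $S$ is not a composition factor of the group induced by $G$ on the orbit of $J$. An element stabilizing each set in this orbit acts on $\{1,\ldots,n\}$ with order at most $2$. So $S$ is not a composition factor of the group induced on $\{1,\ldots,n\}$ either. Now $G/NC_G(N)$ is an extension of this group by a solvable group. By primitivity, $C_G(N)$ is trivial or isomorphic to $N$. We conclude that $T_i \cong S$.

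We may thus apply Lemma \ref{Lcharacter} to $Z \to Z/K$, with $T = \prod_{i \in J} T_i$. Note that $5\eta \le 0.015$ and $c \ge 1/16$. If $|J| = 2$, then $\dim W \ge (q-1)^2/4$ and $c/2 - 5\eta \ge 1/64$, so (\ref{Efinal}) gives $2g \ge (q-1)^2/256 \ge q$. If $J = \{i\}$, then $\mathbf 1 \oplus W$ is the permutation representation of $T_i$ on the orbits of $\prod_{i' \ne i} T_{i'}$ in $\Omega$. A nontrivial action of $S$ has degree at least $q+1$, so $\dim W \ge q$. Then (\ref{Efinal}) gives $2g \ge (c - 5\eta)q = cq - 15q^{3/4}$.
\end{proof}

Comparing these bounds with those of \S\ref{Szero}, we obtain our main result.

\begin{corollary}\label{Cmain}
Let $p$ be a prime.
\begin{enumerate}
\item[(i)] There are infinitely many simple groups $S$ with $\gamma_p(S) > \gamma_0(S)$.
\item[(ii)] If $p \ne 5$, there are infinitely many simple groups $S$ with $\mu_p(S) > \mu_0(S)$. More precisely, put $r_2 = 2$, $r_3 = 3/2$, and $r_p = p^2/(p^2-6)$ for $p \ge 7$. For each $r < r_p$, there are infinitely many simple groups $S$ with $\mu_p(S) > r\mu_0(S)$.
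\end{enumerate}
\end{corollary}

\begin{proof}
Since $M \ge 3d$, the number $\frac16 - \frac1M$ exceeds both $\frac1{12}$ and $\frac16 - \frac1d$. So Proposition \ref{Pzero} and Theorem \ref{Tpgl} give $\gamma_p(S) > \gamma_0(S)$ for $S = PSL_2(\ell^p)$ and every prime $\ell$ satisfying (\ref{Econgruences}). This proves (i).

For (ii), we may assume $r \ge 1$. As $M \to \infty$, the ratio $c/c_0$ tends to $r_p$. Fix $M$ with $c > rc_0$. By Proposition \ref{Pzero} and Theorem \ref{Tgeneral},
$$2\mu_p(S) - 2r\mu_0(S) \ge (c - rc_0)q - 15q^{3/4} - r(c_0+2)$$
for $q \ge 10^{12}$. This is positive for all sufficiently large $\ell$ satisfying (\ref{Econgruences}).
\end{proof}

\begin{remark}\label{Rreduction}
The curves in characteristic $0$ coming from Lemma \ref{Ltriangle} have genus less than $\gamma_p(S)$. So they have bad reduction at every place above $p$. Moreover, no irreducible component of the stable reduction carries a faithful action of $S$, since its normalization would violate Theorem \ref{Tpgl}.
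\end{remark}

\begin{remark}\label{Rfive}
When $p = 5$, the proof of Theorem \ref{Talmostsimple} leaves room for a cover $Z \to Y_0$ branched to order $2$ at five points permuted by translation. Such a cover would have $\alpha(G,Z) = \frac1{10}$, which is less than $\frac16 - \frac1{25}$. This is why Corollary \ref{Cmain}(ii) excludes $p = 5$, and we do not know whether (\ref{Equestion}) holds in that characteristic.
\end{remark}

\end{document}
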